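\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PE}{\mathscr{P}_{2,E}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

\title{A short proof that the Landau equation is a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Delgadino, Desvillettes and Wu proved that, for $\gamma\in(-3,0]$ and under a weighted $L^p$ bound, the weak solutions of the spatially homogeneous Landau equation are the curves of maximal slope of the entropy in the Landau metric. We give a short and self-contained proof. It rests on one pointwise inequality for Gaussian convolutions, which absorbs the singularity of the collision kernel. The argument needs no coercivity estimate for the entropy dissipation, no $L^p$ bound and no moment beyond the energy. It applies to every $\gamma\in(-4,0]$, and so includes the Coulomb case.
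\end{abstract}

\section{Introduction}

The spatially homogeneous Landau equation describes how collisions change the distribution $f=f_t(v)$ of velocities $v\in\R^3$ in a plasma. With $f_*=f_t(v_*)$, $\nabla_*=\nabla_{v_*}$ and $z=v-v_*$, it is
\begin{equation}\label{eq:landau}
\partial_tf=\nabla\cdot\int_{\R^3}|z|^{2+\gamma}\,\Pi[z]\,(f_*\nabla f-f\nabla_*f_*)\,dv_*,
\qquad \Pi[z]=I-\frac{z\otimes z}{|z|^2}.
\end{equation}
We consider $\gamma\in(-4,0]$, a range that contains Maxwellian molecules ($\gamma=0$) and Coulomb interactions ($\gamma=-3$). In terms of the Landau gradient
\[
\tn\phi=|z|^{1+\gamma/2}\,\Pi[z](\nabla\phi-\nabla_*\phi_*),
\]
the entropy $\cH[f]=\int f\log f$ formally decreases at the rate $D(f)=\frac12\iint ff_*|\tn\log f|^2$. Villani~\cite{Vil} based his notion of H-solution on the time integrability of $D$.

Following Erbar's work on the Boltzmann equation~\cite{Erb}, Carrillo, Delgadino, Desvillettes and Wu~\cite{CDDW} used $\tn$ to build a transport distance $d_L$. Their main result~\cite[Theorem~12]{CDDW} says that a curve of densities is a weak solution of~\eqref{eq:landau} if and only if it is a curve of maximal slope for $\cH$ in this distance. It assumes that $\gamma\in(-3,0]$, that $\cH[f_0]$ and $\int_0^TD(f_t)\,dt$ are finite, and that
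\begin{equation}\label{eq:A1}
\jap{v}^{2-\gamma}f\in L^\infty\Big(0,T;L^1\cap L^{\frac{3-\eta}{3+\gamma-\eta}}(\R^3)\Big)\quad\text{for some }0<\eta\le\gamma+3 .
\end{equation}
Our purpose is to give a simpler proof of this theorem. The proof makes no use of~\eqref{eq:A1}.

The difficulty is the chain rule for $\cH$. One replaces $\cH[f]$ by $\cH[G_\eps*f]$, where $G_\eps$ is a mollifier, and must then control $\tn\big(G_\eps*\log(G_\eps*f)\big)$ as $\eps\to0$. In~\cite{CDDW} this field is split into four terms, and the cancellation between $v$ and $v_*$ is lost. Control is regained from~\eqref{eq:A1}, from weighted Fisher information estimates due to Desvillettes (see~\cite{Des}), and from a chain of nested dominated convergence arguments. Duong and He adapted this method to a fuzzy Landau equation in~\cite{DH1}.

The closest work to ours is the later paper~\cite{DH2} of Duong and He. They write the Landau gradient through the operator $L=z\times(\nabla-\nabla_*)$ on $\R^6$, in the spirit of the lifting of Guillen and Silvestre~\cite{GS}, and observe that $L$ commutes with Gaussian convolution. With Jensen's inequality, used as in~\cite{Erb}, this gives the chain rule without $L^p$ bounds when $|z|^\gamma$ is replaced by a nonsingular weight comparable to $\jap{z}^\gamma$. They point out that the method does not apply to the power laws of~\cite{CDDW}. Indeed, for $\gamma<0$ the function $|z|^{-\gamma}$ vanishes on the diagonal $v=v_*$ and cannot dominate its own convolution.

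We take the commutation and the Jensen step from~\cite{DH2}. What we add is the inequality
\begin{equation}\label{eq:intro}
|z|^\gamma\,|P_\eps\Psi|^2\le C\,P_\eps\big((\eps+|z|)^\gamma|\Psi|^2\big),\qquad \Psi=L(\psi+\psi_*),
\end{equation}
where $P_\eps$ is Gaussian convolution on $\R^6$. It trades the singular weight for one that is essentially constant at scale $\eps$. The reason it holds is that $\Psi$ has mean zero on spheres in $z$ and is even in $z$. Two terms of the Taylor series of the Gaussian can therefore be dropped near the diagonal, which gains a factor $|z|^4/\eps^4$. This second-order cancellation is familiar for smooth test functions~\cite{Vil}. The point of~\eqref{eq:intro} is that it is obtained with only $\Psi$, and no other derivative of $\psi$, on the right.

Section~\ref{sec:prelim} gives the definitions and the theorem. Section~\ref{sec:metric} describes the absolutely continuous curves for $d_L$, and Section~\ref{sec:EDE} reduces the theorem to the chain rule. These two sections adapt standard arguments from~\cite{AGS}, and are included so that no result of~\cite{CDDW} or~\cite{DH2} has to be quoted. Sections~\ref{sec:reg} and~\ref{sec:limit}, which prove~\eqref{eq:intro} and the chain rule, replace Sections~4 and~6 of~\cite{CDDW} in the proof of the theorem. We do not revisit the minimizing movement scheme of that paper.

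\section{Preliminaries and the main result}\label{sec:prelim}

\subsection{Notation and definitions}

Fix $\gamma\in(-4,0]$ and $E,T>0$. The letter $C$ denotes an absolute constant, and subscripts indicate any further dependence. Let $\jap{v}^2=1+|v|^2$, and let $\PE$ be the set of probability measures on $\R^3$ with $\int\jap{v}^2d\mu\le E$. We identify a density with its measure and put $\cH[\mu]=+\infty$ if $\mu$ has no density. It is classical that $\cH$ is bounded below and weakly lower semicontinuous on $\PE$.

Points of $\R^6$ are written $x=(v,v_*)$, with $z=v-v_*$, $\hat z=z/|z|$ and $u=v+v_*$. The diagonal is $\Delta=\{z=0\}$. For fields $A,B:\R^6\to\R^3$ we set
\[
(A,B)_\mu=\frac12\iint A\cdot B\;d\mu(v)\,d\mu(v_*),\qquad \|A\|_\mu^2=(A,A)_\mu .
\]
For a function $\phi$ on $\R^3$ let $\phi^\oplus(x)=\phi(v)+\phi(v_*)$. The three components of
\[
L=z\times(\nabla-\nabla_*)
\]
are divergence-free vector fields on $\R^6$ whose flows rotate $z$ and fix $u$. In particular $L$ annihilates every function of $|z|$ and $u$. The identity $(z\times b)\times z=|z|^2\Pi[z]b$ gives
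\begin{equation}\label{eq:cross}
\tn\phi=|z|^{\gamma/2}\,L\phi^\oplus\times\hat z,\qquad |\tn\phi|=|z|^{\gamma/2}|L\phi^\oplus| .
\end{equation}
We put $\tn\phi=0$ on $\Delta$. Since $|\tn\phi|\le C\|\phi\|_{C^2}|z|^{1+\gamma/2}\min(1,|z|)$ and $\gamma>-4$,
\begin{equation}\label{eq:test}
\tn\phi\ \text{ is continuous}\quad\text{and}\quad|\tn\phi|\le C\|\phi\|_{C^2}\jap{z}\qquad\text{for }\phi\in C_b^2(\R^3).
\end{equation}

The derivative in the dissipation is understood in the weak sense.

\begin{definition}[Dissipation]\label{def:D}
Let $\mu\in\PE$ and $F=\mu\otimes\mu$. If $LF=\Xi F$ in the sense of distributions on $\R^6\setminus\Delta$ for some field $\Xi\in L^1_{\rm loc}(\R^6\setminus\Delta;F)$, we extend $\Xi$ by zero on $\Delta$ and set
\[
\tn\log\mu=|z|^{\gamma/2}\,\Xi\times\hat z,\qquad
D(\mu)=\frac12\int_{\R^6\setminus\Delta}|z|^\gamma|\Xi|^2\,dF=\|\tn\log\mu\|_\mu^2 .
\]
Otherwise $D(\mu)=+\infty$. (The last equality holds because $z\cdot L=0$, so that $z\cdot\Xi=0$.)
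\end{definition}

For a density $f\in W^{1,1}_{\rm loc}$ we have $\Xi=z\times(\nabla f/f-\nabla_*f_*/f_*)$, and these are the expressions of the introduction. For a general density, the chain rule for weak derivatives shows that the definition agrees with the formulation through $\sqrt{ff_*}$ in~\cite{Vil}. By the Riesz representation theorem,
\[
D(\mu)=\sup\Big\{-\int\Big(L\cdot Y+\tfrac12|z|^{-\gamma}|Y|^2\Big)dF\;:\;Y\in C_c^\infty(\R^6\setminus\Delta;\R^3)\Big\},
\]
so $D$ is weakly lower semicontinuous, hence Borel. The same argument in the variables $(t,x)$ gives a jointly Borel version of $\tn\log\mu_t$ whenever $\int_0^TD(\mu_t)\,dt<\infty$.

\begin{definition}[Grazing continuity equation and Landau metric]\label{def:GCE}
A pair $(\mu,V)$ is \emph{admissible} on $[0,T]$ if $(\mu_t)$ is a weakly continuous curve of probability measures with bounded second moments, $V_t(x)$ is a Borel field with $\int_0^T\|V_t\|_{\mu_t}^2dt<\infty$, and
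\begin{equation}\label{eq:GCE}
\int\phi\,d\mu_r-\int\phi\,d\mu_s=\int_s^r(\tn\phi,V_t)_{\mu_t}\,dt\qquad\text{for all }\phi\in C_c^\infty(\R^3),\ 0\le s\le r\le T .
\end{equation}
For $\lambda,\nu\in\PE$, the number $d_L^2(\lambda,\nu)\in[0,\infty]$ is the infimum of $T\int_0^T\|V_t\|_{\mu_t}^2dt$ over admissible pairs with $\mu_0=\lambda$ and $\mu_T=\nu$.
\end{definition}

This is the distance of~\cite{CDDW}: the grazing rates of finite action used there are the measures $M_t=V_t\,\mu_t\otimes\mu_t$, and their action is $\|V_t\|^2_{\mu_t}$. The curves in~\cite{CDDW} are also required to respect the energy bound, which is automatic by Lemma~\ref{lem:energy} below. Rescaling time shows that $d_L$ does not depend on $T$. Reversing time gives symmetry, and concatenating two curves, with durations proportional to the square roots of their costs, gives the triangle inequality. By~\eqref{eq:test} and density, \eqref{eq:GCE} extends to Schwartz functions $\phi$. For weakly continuous curves it is equivalent to its distributional form, with test functions in $C_c^\infty((0,T)\times\R^3)$.

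\begin{definition}[Weak solution, as in~\cite{CDDW}]\label{def:weak}
A curve of probability densities $f\in C([0,T];L^1(\R^3))$ with bounded second moments is a \emph{weak solution} of~\eqref{eq:landau} if $\cH[f_t]\le\cH[f_0]<\infty$ for all $t$, $\int_0^TD(f_t)\,dt<\infty$, and~\eqref{eq:GCE} holds with $\mu_t=f_t$ and $V_t=-\tn\log f_t$.
\end{definition}

\subsection{Notions from gradient flow theory}

A curve $\mu:[0,T]\to\PE$ is \emph{absolutely continuous} if $d_L(\mu_s,\mu_r)\le\int_s^rm(t)\,dt$ for some $m\in L^2(0,T)$ and all $s\le r$. Its \emph{metric derivative} $|\dot\mu|(t)=\lim_{h\to0}d_L(\mu_t,\mu_{t+h})/|h|$ then exists almost everywhere and is the smallest such $m$~\cite[Theorem~1.1.2]{AGS}. The function $\sqrt D$ is a \emph{strong upper gradient} for $\cH$ if, along every absolutely continuous curve,
\[
\cH[\mu_r]\le\cH[\mu_s]+\Big|\int_s^r\sqrt{D(\mu_t)}\,|\dot\mu|(t)\,dt\Big|\qquad\text{for all }r,s\in[0,T],
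\]
with the convention $\infty\cdot0=0$. An absolutely continuous curve is a \emph{curve of maximal slope} for $\cH$ with respect to $\sqrt D$ if $t\mapsto\cH[\mu_t]$ is non-increasing and
\begin{equation}\label{eq:EDI}
\cH[\mu_r]+\frac12\int_s^rD(\mu_t)\,dt+\frac12\int_s^r|\dot\mu|^2(t)\,dt\le\cH[\mu_s]\qquad\text{for all }0\le s\le r\le T .
\end{equation}
These notions are taken on the closed interval, so that the initial datum is attached to the curve.

\subsection{Main result}

\begin{theorem}[Full equivalence]\label{thm:main}
Let $\gamma\in(-4,0]$.
\begin{enumerate}
\item[(i)] The function $\sqrt D$ is a strong upper gradient for $\cH$ on $(\PE,d_L)$.
\item[(ii)] Let $\mu_t=f_t\,dv$, $t\in[0,T]$, be a curve in $\PE$ with $\cH[f_0]<\infty$. Then $\mu$ is a curve of maximal slope for $\cH$ with respect to $\sqrt D$ if and only if $f$ is a weak solution of~\eqref{eq:landau}. In that case
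\begin{equation}\label{eq:Htheorem}
\cH[f_r]+\int_s^rD(f_t)\,dt=\cH[f_s]\qquad\text{for all }0\le s\le r\le T.
\end{equation}
\end{enumerate}
\end{theorem}

Both notions in (ii) include a bound on the second moments, and $E$ is arbitrary. Hence the theorem contains~\cite[Theorem~12]{CDDW}.

\section{The Landau metric $d_L$}\label{sec:metric}

\begin{lemma}[Conservation of energy]\label{lem:energy}
Along an admissible pair, $\int|v|^2d\mu_t$ is constant.
\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\R)$ with $\theta(y)=y$ on $[0,1]$. For $R\ge1$ let $\phi_R=R^2\theta(|v|^2/R^2)$ and $b=\theta'(|v|^2/R^2)$. Then $L\phi_R^\oplus=2(b-b_*)\,v\times v_*$. Uniformly in $R$,
\[
|b-b_*|\le C_\theta\min(1,|z|),\qquad |v\times v_*|\le\min(|v|,|z|)\,|v_*| .
\]
By~\eqref{eq:cross}, $|\tn\phi_R|\le C_\theta\jap{v}\jap{v_*}$. Moreover $\tn\phi_R\to0$ pointwise as $R\to\infty$. Use $\phi_R$ in~\eqref{eq:GCE} and apply dominated convergence.
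\end{proof}

The next statement corresponds to~\cite[Proposition~27]{CDDW}. We prove it by the duality argument of~\cite[Theorem~8.3.1]{AGS}, which needs no geodesics.

\begin{proposition}[Metric derivative]\label{prop:metric}
Let $\mu$ be a curve in $\PE$.
\begin{enumerate}
\item[(a)] If $(\mu,V)$ is admissible, then $\mu$ is absolutely continuous and $|\dot\mu|(t)\le\|V_t\|_{\mu_t}$ a.e.
\item[(b)] If $\mu$ is absolutely continuous, there is an admissible pair $(\mu,V)$ with $|\dot\mu|(t)=\|V_t\|_{\mu_t}$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By definition, $d_L^2(\mu_s,\mu_r)\le(r-s)\int_s^r\|V_t\|_{\mu_t}^2dt$. Apply this on the cells of a uniform partition of $[s,r]$, use the triangle inequality, and refine the partition. The cell averages of $\|V_t\|^2_{\mu_t}$ converge in $L^1$, so $d_L(\mu_s,\mu_r)\le\int_s^r\|V_t\|_{\mu_t}dt$.

(b) Let $\phi\in C_c^\infty(\R^3)$ and $d_L(\lambda,\nu)<\ell<\infty$. Join $\lambda$ to $\nu$ by an admissible pair of cost less than $\ell^2$. This curve stays within distance $\ell$ of $\lambda$, so~\eqref{eq:GCE} gives
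\begin{equation}\label{eq:local}
\Big|\int\phi\,d\nu-\int\phi\,d\lambda\Big|\le\ell\,\sup\big\{\|\tn\phi\|_\sigma:\ d_L(\lambda,\sigma)\le\ell\big\}.
\end{equation}
By~\eqref{eq:test} the supremum is at most $C_{\phi,E}$. Thus $\sigma\mapsto\int\phi\,d\sigma$ is $d_L$-Lipschitz, and $d_L$-convergence implies weak convergence. By Lemma~\ref{lem:energy} it also implies convergence of the second moments, hence convergence of the integrals of continuous functions of quadratic growth against $\sigma\otimes\sigma$. By~\eqref{eq:test} again, $\sigma\mapsto\|\tn\phi\|_\sigma$ is $d_L$-continuous.

Now let $\mu$ be absolutely continuous. Then so is $t\mapsto\int\phi\,d\mu_t$. Taking $\ell=d_L(\mu_t,\mu_{t+h})+h^2$ in~\eqref{eq:local} and letting $h\to0$, we find
\[
\Big|\frac{d}{dt}\int\phi\,d\mu_t\Big|\le|\dot\mu|(t)\,\|\tn\phi\|_{\mu_t}
\]
at every $t$ where both derivatives exist. Consequently, for a finite sum $\zeta_t=\sum_j\eta_j(t)\phi_j$ with $\eta_j$ bounded and Borel and $\phi_j\in C_c^\infty(\R^3)$,
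\[
\Big|\int_0^T\sum_j\eta_j(t)\,\frac{d}{dt}\int\phi_j\,d\mu_t\;dt\Big|
\le\Big(\int_0^T|\dot\mu|^2dt\Big)^{1/2}\Big(\int_0^T\|\tn\zeta_t\|_{\mu_t}^2dt\Big)^{1/2}.
\]
By the Riesz representation theorem, the integral on the left equals $\int_0^T(\tn\zeta_t,V_t)_{\mu_t}dt$ for a field $V$ with $\int_0^T\|V_t\|_{\mu_t}^2dt\le\int_0^T|\dot\mu|^2dt$. The choice $\zeta_t=\mathbf 1_{[s,r]}(t)\phi$ gives~\eqref{eq:GCE}, and then (a) forces $\|V_t\|_{\mu_t}=|\dot\mu|(t)$ a.e.
\end{proof}

\section{Energy dissipation equality}\label{sec:EDE}

\begin{proposition}[Chain rule]\label{prop:chain}
Let $(\mu,V)$ be admissible, with $\int_0^T\sqrt{D(\mu_t)}\,\|V_t\|_{\mu_t}dt<\infty$. Then, as an identity in $(-\infty,+\infty]$,
\begin{equation}\label{eq:chain}
\cH[\mu_r]=\cH[\mu_s]+\int_s^r(\tn\log\mu_t,V_t)_{\mu_t}\,dt\qquad\text{for all }0\le s\le r\le T,
\end{equation}
where the integrand is zero when $\|V_t\|_{\mu_t}=0$. In particular, if $\cH[\mu_0]<\infty$, then $t\mapsto\cH[\mu_t]$ is finite and continuous.
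\end{proposition}

We postpone the proof to Section~\ref{sec:limit} and first deduce the theorem, by the usual argument~\cite{AGS,Erb,CDDW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $V$ from Proposition~\ref{prop:metric}(b). If the integral of $\sqrt D\,|\dot\mu|$ between $s$ and $r$ is finite, apply~\eqref{eq:chain} on that interval and use Cauchy--Schwarz. If it is infinite there is nothing to prove. We turn to (ii).

\step{Weak solutions are curves of maximal slope.}
The pair $(\mu,-\tn\log f)$ is admissible. By Proposition~\ref{prop:metric}(a), $\mu$ is absolutely continuous and $|\dot\mu|^2(t)\le D(f_t)$ a.e. The chain rule gives~\eqref{eq:Htheorem}, from which the monotonicity of $\cH[f_t]$ and~\eqref{eq:EDI} follow.

\step{Curves of maximal slope are weak solutions.}
From~\eqref{eq:EDI} we get $\cH[f_t]\le\cH[f_0]$ and, since $\cH$ is bounded below, $\int_0^TD(f_t)\,dt<\infty$. Take $V$ from Proposition~\ref{prop:metric}(b). By~\eqref{eq:EDI} and the chain rule,
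\[
0\ge\cH[f_T]-\cH[f_0]+\frac12\int_0^T\big(D(f_t)+\|V_t\|_{\mu_t}^2\big)dt=\frac12\int_0^T\|V_t+\tn\log f_t\|_{\mu_t}^2\,dt .
\]
So~\eqref{eq:GCE} holds with $V=-\tn\log f$. It remains to check continuity in $L^1$. Pinsker's inequality $\|p-q\|_{L^1}^2\le2\int p\log(p/q)$, with $q=(f_t+f_s)/2$ and $p=f_t,f_s$, gives
\[
\tfrac14\|f_t-f_s\|_{L^1}^2\le\cH[f_t]+\cH[f_s]-2\cH\big[\tfrac12(f_t+f_s)\big].
\]
As $t\to s$, we have $\cH[f_t]\to\cH[f_s]$ by Proposition~\ref{prop:chain}, while $\frac12(f_t+f_s)$ converges weakly to $f_s$. By lower semicontinuity of $\cH$, the right-hand side tends to zero.
\end{proof}

\begin{remark}
The first implication used neither the continuity of $f$ in $L^1$ nor the bound $\cH[f_t]\le\cH[f_0]$. Thus every weakly continuous solution with bounded energy, finite initial entropy and integrable dissipation is a curve of maximal slope and satisfies~\eqref{eq:Htheorem}. This applies to the H-solutions of~\cite{Vil} in the Coulomb case.
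\end{remark}

\section{The chain rule for the regularized entropy}\label{sec:reg}

For $0<\eps\le1$ let $G_\eps(v)=(2\pi\eps^2)^{-3/2}e^{-|v|^2/2\eps^2}$, and let $P_\eps$ be convolution on $\R^6$ with $\Gamma_\eps=G_\eps\otimes G_\eps$. Since $|x|^2=\frac12(|z|^2+|u|^2)$, the flows of $L$ consist of orthogonal maps of $\R^6$. As $\Gamma_\eps$ is radial, we obtain the commutation of~\cite{DH2}:
\begin{equation}\label{eq:commute}
LP_\eps=P_\eps L\qquad\text{on tempered distributions.}
\end{equation}
For $x,x'\in\R^6$ put
\[
\omega_\eps(x)=(\eps+|z|)^\gamma,\qquad\rho=1+|z-z'|/\eps .
\]
The inequality $\eps+|z'|\le\rho\,(\eps+|z|)$, the same with $z$ and $z'$ exchanged, and scaling give
\begin{equation}\label{eq:weight}
\rho^{-4}\le\frac{\omega_\eps(x)}{\omega_\eps(x')}\le\rho^4,\qquad\int\Gamma_\eps(x-x')\,\rho^8e^\rho\,dx'=C .
\end{equation}

The following lemma is~\eqref{eq:intro}, and is the heart of the proof.

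\begin{lemma}[Removing the singularity]\label{lem:key}
Let $\psi\in C^1(\R^3)$, with $\psi$ and $\nabla\psi$ of polynomial growth. Then $|\tn(G_\eps*\psi)|^2\le C\,P_\eps(\omega_\eps|L\psi^\oplus|^2)$ pointwise. Consequently, for every probability measure $\mu$, with $g=G_\eps*\mu$,
\begin{equation}\label{eq:key}
\|\tn(G_\eps*\psi)\|_\mu^2\le C\int_{\R^6}\omega_\eps\,|L\psi^\oplus|^2\,gg_*\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=L\psi^\oplus$. Since $(G_\eps*\psi)^\oplus=P_\eps\psi^\oplus$, \eqref{eq:cross} and~\eqref{eq:commute} give $|\tn(G_\eps*\psi)|^2=|z|^\gamma|P_\eps\Psi|^2$. Fix $x\notin\Delta$. We claim that there is a function $k(x')$ such that
\begin{equation}\label{eq:k}
P_\eps\Psi(x)=\int\Gamma_\eps(x-x')\,k(x')\,\Psi(x')\,dx',\qquad|z|^\gamma k^2\le16\,\omega_\eps(x)\,\rho^4e^\rho .
\end{equation}
If $|z|\ge\eps$, take $k=1$. If $|z|<\eps$, write $\Gamma_\eps(x-x')=e^aK(x')$, where
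\[
a=\frac{z\cdot z'}{2\eps^2},\qquad K(x')=(2\pi\eps^2)^{-3}\exp\Big(-\frac{|z|^2+|z'|^2+|u-u'|^2}{4\eps^2}\Big).
\]
The function $K$ depends only on $|z'|$ and $u'$. Hence $LK=0$, and integration by parts gives $\int K\Psi\,dx'=0$. Also $\int aK\Psi\,dx'=0$, because exchanging $v'$ and $v_*'$ preserves $K$ and $\Psi$ and changes the sign of $a$. So $e^a$ may be replaced by $e^a-1-a$, and we take
\[
k=1-(1+a)e^{-a}=\int_0^aye^{-y}\,dy,\qquad|k|\le a^2e^{|a|}.
\]
Here $|z'|\le\eps\rho$, so $|a|\le\rho|z|/(2\eps)\le\rho/2$. Since $\gamma>-4$,
\[
|z|^\gamma k^2\le\eps^\gamma\,(|z|/\eps)^{4+\gamma}\rho^4e^\rho\le16\,\omega_\eps(x)\,\rho^4e^\rho,
\]
which proves~\eqref{eq:k}. Now Cauchy--Schwarz gives
\[
|z|^\gamma|P_\eps\Psi(x)|^2\le\Big(\int\Gamma_\eps(x-x')\,\frac{|z|^\gamma k^2}{\omega_\eps(x')}\,dx'\Big)\,P_\eps(\omega_\eps|\Psi|^2)(x),
\]
and the bracket is at most $C$ by~\eqref{eq:k} and~\eqref{eq:weight}. To get~\eqref{eq:key}, integrate against $\mu\otimes\mu$ and use $P_\eps(\mu\otimes\mu)=gg_*$.
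\end{proof}

For $\mu\in\PE$, the density $g=G_\eps*\mu$ satisfies the standard bounds
\begin{equation}\label{eq:g}
|\log g|\le C_{\eps,E}\jap{v}^2,\qquad|\nabla\log g|\le C_{\eps,E}\jap{v},\qquad\int\jap{v}^2\,\frac{|\nabla g|^2}{g}\,dv\le C_{\eps,E}.
\end{equation}
Indeed, $g\le G_\eps(0)$, and $\log g\ge(\log G_\eps)*\mu$ by Jensen's inequality. Jensen's inequality for the probability measure $G_\eps(v-v')\,d\mu(v')/g(v)$ gives $\exp(\frac{\eps^2}{2}|\nabla\log g|^2)\le G_\eps(0)/g$. Finally $|\nabla g|^2/g\le(|\nabla G_\eps|^2/G_\eps)*\mu$ by Cauchy--Schwarz. In particular $\cH[g]$ is finite, Lemma~\ref{lem:key} applies to $\psi=\log g$, and we may define
\[
U_\eps[\mu]=\tn\big(G_\eps*\log(G_\eps*\mu)\big).
\]

\begin{lemma}[Regularized chain rule]\label{lem:reg}
For every admissible pair $(\mu,V)$ and $0\le s\le r\le T$,
\begin{equation}\label{eq:reg}
\cH[G_\eps*\mu_r]-\cH[G_\eps*\mu_s]=\int_s^r(U_\eps[\mu_t],V_t)_{\mu_t}\,dt .
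\end{equation}
\end{lemma}

\begin{proof}
Choose $E$ so that the curve lies in $\PE$. Let $g_t=G_\eps*\mu_t$ and $G^y=G_\eps(y-\cdot)$. By~\eqref{eq:GCE}, for each $y\in\R^3$ the function $t\mapsto g_t(y)$ is absolutely continuous, with derivative $(\tn G^y,V_t)_{\mu_t}$. Moreover
\[
\int|\tn G^y(x)|\,dy\le C_\eps|z|^{1+\gamma/2}\min(1,|z|)\le C_\eps\jap{z}.
\]
For $\delta>0$ let $\beta_\delta(p)=\int_0^p\log(q+\delta)\,dq$. Since $\log(g_t+\delta)$ is bounded, we can differentiate $\beta_\delta(g_t(y))$ in $t$, integrate in $(t,y)$, and use Fubini's theorem:
\[
\int\beta_\delta(g_r)\,dy-\int\beta_\delta(g_s)\,dy=\int_s^r\big(\tn(G_\eps*\log(g_t+\delta)),V_t\big)_{\mu_t}\,dt .
\]
As $\delta\downarrow0$ we have $\beta_\delta(p)\downarrow p\log p-p$, so the left-hand side tends to that of~\eqref{eq:reg}. For the right-hand side, apply~\eqref{eq:key} to $\psi=\log(g_t+\delta)-\log g_t$. Using $\omega_\eps\le\eps^\gamma$ and $|L\psi^\oplus|\le|z|(|\nabla\psi|+|\nabla_*\psi_*|)$, we get
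\[
\big\|\tn(G_\eps*\log(g_t+\delta))-U_\eps[\mu_t]\big\|_{\mu_t}^2\le C_{\eps,E}\int\jap{v}^2\Big(\frac{\delta}{g_t+\delta}\Big)^2\frac{|\nabla g_t|^2}{g_t}\,dv .
\]
By~\eqref{eq:g}, this is bounded uniformly in $(t,\delta)$ and tends to zero for each $t$. Dominated convergence in $t$ gives~\eqref{eq:reg}.
\end{proof}

\section{Recovering the full chain rule as $\eps\to0$}\label{sec:limit}

The field $V$ in~\eqref{eq:reg} does not depend on $\eps$, so weak convergence of $U_\eps$ at each fixed time is enough.

\begin{lemma}\label{lem:limit}
Let $\mu\in\PE$ with $D(\mu)<\infty$. Then $\|U_\eps[\mu]\|_\mu^2\le CD(\mu)$, and $U_\eps[\mu]\rightharpoonup\tn\log\mu$ weakly in $L^2(\mu\otimes\mu)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $F$ and $\Xi$ be as in Definition~\ref{def:D}. Since $|\Xi|\le\jap{z}^2|z|^{\gamma/2}|\Xi|$, the measure $\Xi F$ is tempered. The identity $LF=\Xi F$ holds on all of $\R^6$: a test function may be cut off near $\Delta$ by a function of $|z|$, which commutes with $L$, and the cutoff may then be removed because the coefficients of $L$ vanish on $\Delta$. Put $g=G_\eps*\mu$, $F_\eps=P_\eps F=gg_*$ and $\Xi_\eps=L(\log g)^\oplus$. By~\eqref{eq:commute},
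\begin{equation}\label{eq:Xi}
\Xi_\eps F_\eps=LF_\eps=P_\eps(\Xi F).
\end{equation}

\step{The bound.}
By~\eqref{eq:Xi} and Jensen's inequality, $|\Xi_\eps|^2F_\eps\le P_\eps(|\Xi|^2F)$. By~\eqref{eq:weight}, $P_\eps\omega_\eps\le C\omega_\eps\le C|z|^\gamma$. Therefore
\begin{equation}\label{eq:jensen}
\int\omega_\eps|\Xi_\eps|^2F_\eps\,dx\le\int(P_\eps\omega_\eps)\,|\Xi|^2\,dF\le CD(\mu),
\end{equation}
and~\eqref{eq:key} with $\psi=\log g$ gives $\|U_\eps[\mu]\|_\mu^2\le CD(\mu)$.

\step{The limit.}
The fields $U_\eps[\mu]$ and $\tn\log\mu$ vanish on $\Delta$. In view of the bound, it suffices to test against $W\in C_c^\infty(\R^6\setminus\Delta;\R^3)$. Let $Y=|z|^{\gamma/2}\hat z\times W$, which is also smooth and compactly supported. By~\eqref{eq:cross} and~\eqref{eq:commute}, $U_\eps[\mu]=|z|^{\gamma/2}P_\eps\Xi_\eps\times\hat z$, so
\[
2(U_\eps[\mu],W)_\mu=\iint Y(x)\cdot\Xi_\eps(x')\,\Gamma_\eps(x-x')\,dx'\,dF(x).
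\]
If $Y(x)$ is replaced by $Y(x')$, then by~\eqref{eq:Xi} the integral becomes
\[
\int Y\cdot\Xi_\eps F_\eps\,dx'=\int P_\eps Y\cdot\Xi\,dF\;\longrightarrow\;\int Y\cdot\Xi\,dF=2(\tn\log\mu,W)_\mu,
\]
since $P_\eps Y\to Y$ in the Schwartz class. By Cauchy--Schwarz and~\eqref{eq:jensen}, the square of the error made in this replacement is at most
\[
CD(\mu)\iint\frac{|Y(x)-Y(x')|^2}{\omega_\eps(x')}\,\Gamma_\eps(x-x')\,dx'\,dF(x).
\]
The quotient vanishes unless $x$ or $x'$ lies in the support of $Y$, so it is bounded by $C_Y|x-x'|^2(1+|x-x'|)^4$. The double integral is therefore $O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $\eps\to0$ in~\eqref{eq:reg}. For every $t$, Jensen's inequality gives $\cH[G_\eps*\mu_t]\le\cH[\mu_t]$, so by lower semicontinuity $\cH[G_\eps*\mu_t]\to\cH[\mu_t]$ in $(-\infty,+\infty]$. For almost every $t$, either $\|V_t\|_{\mu_t}=0$ or $D(\mu_t)<\infty$. By Lemma~\ref{lem:limit}, the integrand of~\eqref{eq:reg} then converges to that of~\eqref{eq:chain}, and it is bounded by the integrable function $C\sqrt{D(\mu_t)}\,\|V_t\|_{\mu_t}$. Dominated convergence gives~\eqref{eq:chain}.
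\end{proof}

\end{document}
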